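\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\cri}{\mathfrak C}
\newcommand{\rd}{\mathbb R\deg}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
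\numberwithin{equation}{section}

\title[The contour of an amoeba and lines of a given direction]
{Intersections of the contour of an amoeba with lines of a given direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{amoeba, contour, $\bR$-degree, Newton polytope, fewnomials}
\subjclass[2020]{Primary 14P15; Secondary 14M25, 32A60, 52B20}

\begin{abstract}
We determine, up to a factor depending only on $n$, the largest number of points in which a line of direction $\ell$ can cross the contour of the amoeba of a hypersurface in $(\bC^\star)^n$ with Newton polytope $\Delta$. It is the volume of $\Delta$ times the number of values of $\la\,\cdot\,,\ell\ra$ on the lattice points of $\Delta$. This holds uniformly for all directions, all polygons, and all polytopes with an interior lattice point. We also lower the explicit bounds of Lang, Shapiro and Shustin in every dimension. For curves of degree $d$, the leading term drops from $16d^4$ to $3d^4$.
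\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Let $n\ge2$ and let $\cH=\{P=0\}$ be a hypersurface in $(\bC^\star)^n$. Its amoeba is its image under the map $\Log(z)=(\log|z_1|,\dots,\log|z_n|)$, see \cite{GKZ}. By \cite[Lemma 3]{Mi}, a smooth point of $\cH$ is critical for this map exactly when $(z_1\pa_1P,\dots,z_n\pa_nP)$ is a complex multiple of a real vector. The \emph{critical locus} $\cri_\cH$ consists of all points of $\cH$ with this property, the singular ones included, and the \emph{contour} is $\CA_\cH=\Log(\cri_\cH)$. Lang, Shapiro and Shustin \cite{LSS} measure the contour by its \emph{$\bR$-degree} $\rd(\CA_\cH)$, the largest number of points in which it meets a transversal line. Transversality means that, near each common point, the contour is a smooth hypersurface not tangent to the line. We refine this notion by keeping track of the direction.

\begin{definition}
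Let $\cM\subset\bZ^n$ be a finite set whose convex hull has dimension $n$, and let $\ell\in\bR^n\setminus\{0\}$. We denote by $R(\cM,\ell)$ the supremum of $\#(L\cap\CA_\cH)$ over all non-zero Laurent polynomials $P$ with exponents in $\cM$ and all transversal lines $L$ parallel to $\ell$. For a lattice polytope $\Delta$, we put $R(\Delta,\ell)=R(\Delta\cap\bZ^n,\ell)$ and $R(\Delta)=\sup_\ell R(\Delta,\ell)$.
\end{definition}

All Newton polytopes below have dimension $n$, and $\Vol$ is $n!$ times the Euclidean volume. For a polynomial of degree $d$, it is shown in \cite{LSS} that
\begin{equation}\label{eq:lss1}
\rd(\CA_\cH)\le 2^{2n+(n-1)(n-2)/2}\,d^{n+1}\big(4dn+2(n-1)^2-1\big)^{n-1},
\end{equation}
and, for a curve with Newton polygon $\Delta$, that
\begin{equation}\label{eq:lss2}
\rd(\CA_\cH)\le 4d^3(4d-2)+\#(\pa\Delta\cap\bZ^2)-\Vol(\Delta).
\end{equation}
The same paper asks whether these bounds have the right order of magnitude. The second one is derived from a bound for the number of cusps of the contour. Nisse \cite{Ni3} has since lowered the latter to $4d^4+O(d^3)$, which turns \eqref{eq:lss2} into $8d^4+O(d^3)$. Estimates by mixed volumes, and lines of fixed rational slope in the plane, are considered in \cite{Ni2}. The bound $d(2d-1)^{n-1}$ stated in \cite{Ni1} is incompatible with our results. It already fails for $1+z_1+z_2$, whose contour has $\bR$-degree $4$.

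Our purpose is to find the true size of $R(\Delta,\ell)$ as a function of both the polytope and the direction. We call $\la\alpha,\ell\ra$ the \emph{frequency} of the exponent $\alpha$, and we write $\ell(\cM)$ for the set of frequencies of the points of $\cM$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\begin{theorem}\label{thm:main}
Let $\Delta\subset\bR^n$ be a lattice polytope. If $n\ge3$, assume that $\Delta$ has an interior lattice point. Then, for every $\ell\ne0$,
$$R(\Delta,\ell)\asymp \Vol(\Delta)\cdot\#\ell(\Delta\cap\bZ^n),$$
with constants depending only on $n$. In particular, $R(\Delta)\asymp\Vol(\Delta)^2$.
\end{theorem}

The first factor is Kouchnirenko's count of complex solutions. The second is, up to one, Descartes' count of real zeros of an exponential sum with the given frequencies. In terms of the degree, the theorem shows that the growth is governed by the arithmetic of the direction.

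\begin{corollary}\label{cor:deg}
Let $\Delta_d\subset\bR^n$ be the Newton simplex of a general polynomial of degree $d\ge1$.
\begin{itemize}
\item[(i)] If the coordinates of $\ell$ span a $\bQ$-vector space of dimension $\rho$, then $R(\Delta_d,\ell)\asymp d^{\,n+\rho}$, with constants depending on $\ell$.
\item[(ii)] If $n=2$ and $p,q$ are coprime integers, then $R(\Delta_d,(p,q))\asymp d^3\min(d,|p|+|q|)$, with absolute constants.
\end{itemize}
\end{corollary}

Thus the exponent $2n$ of \eqref{eq:lss1} and \eqref{eq:lss2} is correct for a fixed direction if and only if its coordinates are rationally independent. For a fixed rational direction, the correct exponent is $n+1$.

The upper and lower halves of Theorem \ref{thm:main} hold without any assumption on interior points, in the following form. Let $m_\ell(\cM)$ be the largest number of points of $\cM$ having the same frequency.

\begin{proposition}\label{prop:upper}
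For any $\cM$ with convex hull $\Delta$ and any $\ell\neq0$, one has
$$R(\cM,\ell)\le 2^{2n+2+(n-1)(n-2)/2}\,(n+2)^{n-1}\,\frac{\Vol(\Delta)^2}{m_\ell(\cM)}.$$
The same number bounds the isolated points of $L\cap\CA_\cH$ for every $P$ with exponents in $\cM$ and every line $L$ parallel to $\ell$, transversal or not.
\end{proposition}

Even with the crude substitutions $m_\ell(\cM)\ge1$ and $\Vol(\Delta)\le d^n$, this is smaller than \eqref{eq:lss1} by a factor of at least $\frac14\big(\frac{4n}{n+2}\big)^{n-1}$, which exceeds $1$ for all $n\ge3$.

When the number of frequencies is bounded, the order of magnitude can be found for an arbitrary support. Denote by $\Vol_\cM$ the volume normalized by the lattice that the differences of points of $\cM$ generate.

\begin{proposition}\label{prop:sparse}
For any $\cM$ with convex hull $\Delta$ and any $\ell\ne0$, one has
$$\frac{\Vol_\cM(\Delta)}{2^n\,n!}\le R(\cM,\ell)\le C_{n,s}\Vol_\cM(\Delta),$$
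where $C_{n,s}$ depends only on $n$ and $s=\#\ell(\cM)$.
\end{proposition}

In particular, the contour of a polynomial of degree $d$ with a bounded number of monomials has $\bR$-degree $O(d^n)$. The proposition also shows that Theorem \ref{thm:main} needs some hypothesis for $n\ge3$, because a tetrahedron with only four lattice points can have arbitrarily large volume.

\begin{proposition}\label{prop:lower}
There is a constant $c_n>0$ such that, for any lattice polytope $\Delta\subset\bR^n$ with $\cM=\Delta\cap\bZ^n$ and any $\ell\ne0$,
$$R(\Delta,\ell)\ge c_n\frac{(\#\cM)^2}{m_\ell(\cM)}.$$
The bound is realized by a smooth hypersurface with Newton polytope $\Delta$.
\end{proposition}

For curves, a separate argument gives a much smaller constant than Proposition \ref{prop:upper}.

\begin{proposition}\label{prop:curve}
Let $\Delta$ be a lattice polygon whose edges have lattice lengths $l_i$, and put $V=\Vol(\Delta)$ and $b=\sum l_i$. If $P$ is square-free and has its exponents in $\Delta$, then
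$$\rd(\CA_\cH)\le 3V^2+V+b-\sum l_i^2.$$
In degree $d$, this reads $\rd(\CA_\cH)\le 3d^4-2d^2+3d$.
\end{proposition}

Equality holds for $d=1$. The proof also improves the bound for the number of cusps and shows that its order is $V^2$, see Corollary \ref{cor:cusps}.

Let us indicate the origin of the methods. Like \eqref{eq:lss1}, our upper bounds rest on Khovanskii's version of Rolle's theorem \cite{Kh}. We treat unbounded branches in a way similar to \cite{BS}, and degenerate solutions by a sum of squares as in \cite{Mil}. The gain comes from stopping the Rolle process at a rational subspace adapted to $\ell$, and from estimating the volume of the resulting polytope. For the lower bound, we interpolate along many parallel complex lines, and near each of them we insert a harmonic polynomial whose zero set has quadratically many parallel tangents. Such quadratic counts are familiar from the valence of harmonic polynomials \cite{Wi}. The second half of Lemma \ref{lem:jets} is a standard argument from Castelnuovo--Mumford regularity \cite[Lecture 14]{Mu}. Proposition \ref{prop:curve} counts cusps, tangencies and tentacles, as \cite{LSS} does. It uses the normalized fibre product of the logarithmic Gauss map, which was applied to cusps in \cite{Ni3}.

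Section \ref{sec:proofs} is devoted to the proofs. Section \ref{sec:final} lists what remains open.

\section{Proofs}\label{sec:proofs}

The next two remarks serve throughout the section.

\begin{remark}\label{rem:system}
After multiplying $P$ by a monomial and rescaling the variables, we may assume that a chosen point of $\cM$ is the origin and that the line under consideration is $L=\bR\ell$. Put $f(\xi)=P(e^{\xi_1},\dots,e^{\xi_n})$ and
$$\Phi(t,\theta,\phi)=\Re\big(e^{i\phi}f(t\ell+i\theta)\big),\qquad (t,\theta,\phi)\in\bR\times\bR^n\times\bR.$$
Then $\pa_\phi\Phi=-\Im(e^{i\phi}P)$ and $\pa_{\theta_j}\Phi=-\Im(e^{i\phi}z_j\pa_jP)$. Hence $t\ell\in\CA_\cH$ if and only if there is a solution $(\theta,\phi)$ of
\begin{equation}\label{eq:sys}
\Phi=0,\qquad \pa_\phi\Phi=0,\qquad \pa_\theta\Phi=0.
\end{equation}
\end{remark}

\begin{remark}\label{rem:vol}
Volumes in a rational subspace and in the corresponding quotient are normalized by the induced lattices, and a point has volume $1$. We need three facts.

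(a) If $S$ is a finite set of lattice points and $\dim\conv S=k$, then $\#S\le(k+1)\Vol(\conv S)$. Indeed, $\conv S$ has a triangulation with vertex set $S$ and at least $\#S-k$ simplices.

(b) If $Q\subset\bR^N$ is a convex body, $K$ is a rational subspace and $x\in Q$, then
$$\Vol(Q/K)\cdot\Vol\big(Q\cap(x+K)\big)\le\Vol(Q).$$
This is the inequality of Rogers and Shephard \cite{RS} for sections and projections. Our normalization absorbs its binomial coefficient.

(c) Let $\sigma$ be a simplex of largest volume with vertices in $\cM$, and translate so that these vertices are $0,\alpha_1,\dots,\alpha_n$. By maximality, $\Delta=\conv\cM$ lies in $\{\sum s_j\alpha_j:|s_j|\le1\}$. Hence $\Vol(\Delta)\le2^nn!\Vol(\sigma)$ and $\Vol(\Delta-\Delta)\le4^nn!\Vol(\Delta)$.
\end{remark}

We first deduce the theorem and its corollary from Propositions \ref{prop:upper} and \ref{prop:lower}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
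Put $\cM=\Delta\cap\bZ^n$, $V=\Vol(\Delta)$ and $m=m_\ell(\cM)$. By \cite{Pi}, the volume of a lattice polytope with $k\ge1$ interior lattice points is at most $A_nk$, where $A_n$ depends only on $n$. For every polygon, Pick's formula gives $V\le2\#\cM$. Together with Remark \ref{rem:vol}(a), this yields $\#\cM\asymp V$. Propositions \ref{prop:upper} and \ref{prop:lower} now give $R(\Delta,\ell)\asymp V^2/m$.

It remains to see that $\#\ell(\cM)\asymp V/m$. On the one hand, $\#\ell(\cM)\ge\#\cM/m$. On the other hand, let $S\subset\cM$ consist of $m$ points with the same frequency, and let $K$ be the span of $S-S$. The frequency factors through $\bR^n/K$. By Remark \ref{rem:vol}(a) and (b),
$$\#\ell(\cM)\le(n+1)\Vol(\Delta/K)\le\frac{(n+1)V}{\Vol(\conv S)}\le\frac{(n+1)^2V}{m}.$$
The last assertion follows because $m=1$ for generic $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deg}]
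For all $d\ge1$ we have $\#(\Delta_d\cap\bZ^n)\asymp d^n=\Vol(\Delta_d)$. Hence $R(\Delta_d,\ell)\asymp d^{2n}/m$ with $m=m_\ell(\Delta_d\cap\bZ^n)$. In case (i), the lattice $\ell^\perp\cap\bZ^n$ has rank $n-\rho$, so $m\asymp d^{n-\rho}$. In case (ii), put $h=|p|+|q|$. Then $1+\lfloor d/h\rfloor\le m\le1+2d/h$.
\end{proof}

For the upper bounds, we need a form of Khovanskii's theorem that takes the Newton polytope into account. Let $T=(S^1)^{n+1}$ and $G=\bR^r\times T$ with $r\ge1$. Let $\Lambda$ be a lattice of characters $G\to\bC^\star$, of rank $\dim G$, which separate points and whose differentials span the complexified cotangent space. Let $\Pi\subset\Lambda\otimes\bR$ be a lattice polytope. We call $(G,\Lambda,\Pi)$ \emph{admissible} if
\begin{itemize}
\item $\Lambda$ and $\Pi$ are stable under complex conjugation of characters;
\item $\Pi$ contains the trivial character and $r$ characters $e^{\la a_i,x\ra}$, where $x\in\bR^r$ and the vectors $a_i\in\bR^r$ are linearly independent.
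\end{itemize}
A real function on $G$ has \emph{weight} $w$, a positive integer, if it is a complex linear combination of characters in $w\Pi$. Constants have every weight, weights add under multiplication, and invariant vector fields preserve them. Put $\sigma_0=\max(n+2,r+1)\ge4$.

\begin{lemma}\label{lem:rolle}
Let $(G,\Lambda,\Pi)$ be admissible and let $L\subset\bR^r$ be a line. Then $n+2$ functions of weight $1$ have at most $4\cdot2^{\binom{r-1}2}\sigma_0^{\,r-1}\Vol(\Pi)$ non-degenerate common zeros on $L\times T$.
\end{lemma}

\begin{proof}
Choose affine subspaces $L=A_1\subset\dots\subset A_r=\bR^r$ with $\dim A_j=j$. For $w=(w_1,\dots,w_{n+1+j})$, put $|w|=\sum w_i$. Let $Z_j(w)$ be the supremum of the number of non-degenerate zeros on $A_j\times T$ of a system $F=(F_1,\dots,F_{n+1+j})$ with weights $w$.

A non-degenerate zero on $G$ is a non-degenerate zero on the complex torus $\mathrm{Hom}(\Lambda,\bC^\star)$. By the Bernstein--Kouchnirenko theorem \cite{Be}, the number of such zeros is at most the mixed volume. Thus
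\begin{equation}\label{eq:bk}
Z_r(w)\le\Vol(\Pi)\prod w_i.
\end{equation}
We claim that, for $j<r$,
\begin{equation}\label{eq:rec}
Z_j(w)\le Z_{j+1}(w,|w|)+\tfrac{r+1}{2}\,Z_{j+1}(w,1).
\end{equation}

Let $X$ be a finite set of non-degenerate zeros of $F$ on $A_j\times T$. Subtract small generic constants from the $F_i$. This moves $X$ slightly, and makes $0$ a regular value of $F$ on $A_{j+1}\times T$. The zero set there is a smooth curve $\Gamma$, and it is a closed subset. Let $h$ be an affine equation of $A_j$ in $A_{j+1}$. Let $J$ be the Jacobian determinant of $F$ with respect to an invariant frame tangent to $A_j\times T$; it has weight $|w|$. Up to a non-zero constant, $J|_\Gamma$ is the derivative of $h$ along the nowhere vanishing tangent field given by the maximal minors of $dF$.

The points of $X$ are simple zeros of $h|_\Gamma$. So $J$ takes both signs on each arc of $\Gamma$ between consecutive points of $X$. There are $\#X-\nu$ such arcs, where $\nu$ is the number of non-compact components of $\Gamma$ meeting $X$. If $\eta$ is a small regular value of $J|_\Gamma$, each arc contains a non-degenerate zero of $(F,J-\eta)$. Hence $\#X-\nu\le Z_{j+1}(w,|w|)$.

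To bound $\nu$, put $a_0=a_{r+1}=0$ and consider the compact simplex
$$\{x\in\bR^r:\la a_i-a_{i-1},x\ra\le c_i,\ 1\le i\le r+1\}.$$
Choose each $c_i$ to be a regular value of $\la a_i-a_{i-1},x\ra$ on $\Gamma$, so large that $X$ lies over the interior. Each of the $\nu$ components has at least two points over the boundary. Each such point is a non-degenerate zero of one of the $r+1$ systems $(F,\,e^{\la a_i,x\ra}-e^{c_i}e^{\la a_{i-1},x\ra})$, whose last function has weight $1$. This proves \eqref{eq:rec}.

Define $b_0=1$ and $b_s=b_{s-1}\big(1+\frac12(\frac58)^{s-1}\big)$, so that $b_s<e^{4/3}<4$. We show by induction on $s=r-j$ that
$$Z_j(w)\le b_s\,2^{\binom s2}\sigma^s\Vol(\Pi)\prod w_i\qquad\text{whenever }\sigma\ge\max(|w|,\sigma_0).$$
For $s=0$, this is \eqref{eq:bk}. For $s\ge1$, apply the induction hypothesis to the two terms of \eqref{eq:rec}, with $2\sigma$ and $\frac54\sigma\ge\sigma+1$ in place of $\sigma$. Since $|w|\le\sigma$ and $r+1\le\sigma$, the coefficient of $\Vol(\Pi)\prod w_i$ is at most
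$$b_{s-1}2^{\binom{s-1}2}\Big(\sigma(2\sigma)^{s-1}+\tfrac\sigma2\big(\tfrac54\sigma\big)^{s-1}\Big)=b_s\,2^{\binom s2}\sigma^s.$$
The lemma is the case $j=1$, $\sigma=\sigma_0$.
\end{proof}

In the setting of Remark \ref{rem:system}, put $z=e^{t\ell+i\theta}$ and $\tau=e^{2i\phi}$, and regard $(\theta,\tau)$ as a point of $T$. Consider on $\bR\times T$ the functions
\begin{equation}\label{eq:mon}
z^\alpha\bar z^\beta,\qquad \tau z^{\alpha+\beta},\qquad\bar\tau\bar z^{\alpha+\beta}\qquad(\alpha,\beta\in\cM).
\end{equation}

\begin{lemma}\label{lem:isol}
Let $(G,\Lambda,\Pi)$ be admissible. Suppose that the functions \eqref{eq:mon} are the restrictions of characters in $\Pi$ to $L'\times T$, for a line $L'\subset\bR^r$ parametrized by $t$. Then $L\cap\CA_\cH$ has at most $2\cdot2^{\binom{r-1}2}\sigma_0^{\,r-1}\Vol(\Pi)$ isolated points.
\end{lemma}

\begin{proof}
The non-negative function $F=|P|^2+\sum_j\big(\Im(e^{i\phi}z_j\pa_jP)\big)^2$ is a linear combination of the functions \eqref{eq:mon}. So it is the restriction of a function of weight $1$. It vanishes somewhere on $\{t\}\times T$ exactly when $t\ell\in\CA_\cH$.

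Surround $N$ isolated points by disjoint closed intervals $I_1,\dots,I_N$ whose endpoints are off the contour. For small $\delta>0$, the function $F_0=F-\delta$ is positive on $\pa I_k\times T$ and negative somewhere on $I_k\times T$, for each $k$. These properties survive a small perturbation of $F_0$ among functions of weight $1$.

The coordinate $t$ has a minimum and a different maximum on the compact set $\{F_0\le0\}\cap(I_k\times T)$. Both are interior to $I_k$. At a point where either is attained, $F_0(t,\cdot)$ is non-negative on $T$ and vanishes. Hence the system $F_0=\pa_\theta F_0=\pa_\phi F_0=0$ has at least $2N$ solutions.

As $0\in\cM$, the functions of weight $1$ include $1$, $\Re(c\tau)$ and $\Re(cz^\alpha)$ for $c\in\bC$ and $\alpha\in\cM$. At any point, they realize every value of $(F_0,\pa_\theta F_0,\pa_\phi F_0)$. By Sard's theorem, all solutions are non-degenerate for almost every perturbation. Lemma \ref{lem:rolle} now bounds $2N$.
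\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Transversal intersection points are isolated, so it suffices to prove the second assertion. Let $S\subset\cM$ consist of $m_\ell(\cM)$ points with the same frequency. Let $K$ be the span of $S-S$, and put $k=\dim K$ and $r=n-k$. Then $L\subset K^\perp$. Take $G=K^\perp\times T$, and put $z=e^{x+i\theta}$ for $x\in K^\perp$.

The character $z^\alpha\bar z^\beta\tau^c$ is trivial on $G$ exactly when $(\alpha,\beta,c)$ lies in $\widetilde K=\{(\kappa,\kappa,0):\kappa\in K\}$. These characters thus form a lattice $\Lambda=\bZ^{2n+1}/(\widetilde K\cap\bZ^{2n+1})$ of rank $r+n+1$. Put
$$\widetilde\Pi=\conv\big((2\Delta\times\{0\}\times\{1\})\cup(\{0\}\times2\Delta\times\{-1\})\big),\qquad\Pi=\widetilde\Pi/\widetilde K.$$
The polytope $\widetilde\Pi$ contains $\Delta\times\Delta\times\{0\}$. Hence $\Pi$ contains all the characters \eqref{eq:mon}, among them $|z^\alpha|^2=e^{2\la\alpha,x\ra}$. The triple $(G,\Lambda,\Pi)$ is therefore admissible, and $\sigma_0=n+2$.

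Slicing by the last coordinate gives
$$\Vol(\widetilde\Pi)=\frac{(2n+1)!}{(n!)^2}\Vol(\Delta)^2\int_{-1}^1(1+s)^n(1-s)^n\,ds=2^{2n+1}\Vol(\Delta)^2.$$
One section of $\widetilde\Pi$ parallel to $\widetilde K$ contains $\{(\alpha,\alpha,0):\alpha\in\conv S\}$. By Remark \ref{rem:vol}(a) and (b),
$$\Vol(\Pi)\le(k+1)\,2^{2n+1}\frac{\Vol(\Delta)^2}{m_\ell(\cM)}.$$
We conclude by Lemma \ref{lem:isol}, since $(k+1)(n+2)^{r-1}\le(n+2)^{n-1}$.
\end{proof}

For the lower bounds, we construct stable solutions of \eqref{eq:sys}. We assume that $0\in\cM$. If the exponents of $f$ lie in a linear subspace $E\subset\bR^n$, then $f$ depends only on the orthogonal projection of $\xi$ to $E\otimes\bC$.

\begin{definition}
Let $f$ have its exponents in $\cM\cap E$. A \emph{fold of $f$ on $E$} is a solution $(t,\theta,\phi)\in\bR\times E\times\bR$ of \eqref{eq:sys} at which $\pa_t\Phi\ne0$ and the Hessian of $\Phi$ in $(\theta,\phi)\in E\times\bR$ is non-degenerate. Two folds are \emph{separated} if some $e^{\la\alpha,\xi\ra}$ with $\alpha\in\cM\cap E$ takes different values at the corresponding points $\xi=t\ell+i\theta$.
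\end{definition}

Folds are exactly the non-degenerate solutions of the square system \eqref{eq:sys} on $\bR\times E\times\bR$. They persist under $C^2$-small perturbations of $\Phi$.

\begin{lemma}\label{lem:fold}
Suppose that $f$ has $N$ pairwise separated folds on $E$.
\begin{itemize}
\item[(a)] If $\beta\in\cM\setminus E$ and $\eps>0$ is small, then $f+\eps e^{\la\beta,\xi\ra}$ has $N$ pairwise separated folds on $E+\bR\beta$.
\item[(b)] There is a polynomial with support exactly $\cM$, defining a smooth hypersurface, whose contour meets a transversal line parallel to $\ell$ in at least $N$ points.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As coordinates on $(E+\bR\beta)\times\bR$, take the projection of $\theta$ to $E$, together with $\phi$ and $\psi=\phi+\la\beta,\theta\ra$. The new function is $\Phi+\eps e^{t\la\beta,\ell\ra}\cos\psi$, where $\Phi$ does not depend on $\psi$. On $\psi=0$, the $\psi$-derivative vanishes, and the remaining equations are a small perturbation of the old system. Near each old fold they have a solution. At this solution, the Hessian is block diagonal and non-degenerate, and the $t$-derivative is non-zero. Separation is an open condition.

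(b) By (a), we may assume that $E=\bR^n$. The folds depend analytically on $f$ in a small ball of $\bC^\cM$. Under a variation $\dot f$, the coordinate $t$ of a fold varies according to
$$\pa_t\Phi\cdot\dot t=-\Re\big(e^{i\phi}\dot f(\xi)\big).$$
For two separated folds, the map $\dot f\mapsto(\dot f(\xi),\dot f(\xi'))$ is onto $\bC^2$. So $t-t'$ is a non-constant analytic function on the ball. For a generic $f$ in the ball, the $N$ values of $t$ are therefore distinct. Moreover, no coefficient vanishes, and $\cH$ is smooth by Bertini's theorem.

The contour is the image under $\Log$ of a semi-algebraic subset of $\bR_{>0}^n$, and it has measure zero by Sard's theorem. Outside a subset of dimension at most $n-2$, it is thus a smooth hypersurface. Almost every translate of $L$ is then transversal to it, and a small translation preserves the folds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
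By \eqref{eq:sys}, a linear change of the exponents transforms the contour by the dual linear change. So we may assume that the differences of points of $\cM$ generate $\bZ^n$.

For the lower bound, take the simplex $\sigma$ of Remark \ref{rem:vol}(c), numbered so that $\mu=\la\alpha_1,\ell\ra\ne0$. For $f=1-e^{\la\alpha_1,\xi\ra}$ and $y=\la\alpha_1,\theta\ra$, we have $\Phi=\cos\phi-e^{\mu t}\cos(\phi+y)$. The origin is a fold on $\bR\alpha_1$. By Lemma \ref{lem:fold}(a), some polynomial supported on the vertices of $\sigma$ has a fold on $\bR^n$. Adding to $\theta$ the vectors $2\pi\eta$, with $\eta$ in the lattice dual to $\sum\bZ\alpha_j$, produces further folds. This dual lattice contains $\bZ^n$ with index $\Vol(\sigma)$, so we obtain $\Vol(\sigma)$ pairwise separated folds. Apply Lemma \ref{lem:fold}(b) and Remark \ref{rem:vol}(c).

For the upper bound, write $\ell(\cM)=\{0,\mu_1,\dots,\mu_r\}$ with $r=s-1$. Take $G=\bR^r\times T$ with the lattice $\Lambda=\bZ^r\times\bZ^n\times\bZ$ of characters $e^{\la a,x\ra+i\la\alpha,\theta\ra}\tau^c$. Let $L'$ be the line $x=t(\mu_1,\dots,\mu_r)$. If $\alpha$ has frequency $\mu_j$, then $z^\alpha$ is the restriction of $e^{x_j+i\la\alpha,\theta\ra}$. If it has frequency $0$, the term $x_j$ is omitted. Hence Lemma \ref{lem:isol} applies to
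$$\Pi=2\Sigma\times2(\Delta-\Delta)\times[-1,1],$$
where $\Sigma\subset\bR^r$ is the unit simplex. By Remark \ref{rem:vol}(c), the ratio $\Vol(\Pi)/\Vol(\Delta)$ is bounded in terms of $n$ and $s$.
\end{proof}

Proposition \ref{prop:lower} requires two more lemmas. The first provides the local model.

\begin{lemma}\label{lem:model}
For every integer $k\ge1$, there is a complex polynomial $q$ of degree at most $60k$ such that $h(t,y)=\Re\, q(t+iy)$ satisfies
$$h=h_y=0,\qquad h_th_{yy}\ne0$$
at $k^2$ or more points.
\end{lemma}

\begin{proof}
Put $\rho=\pi(k+1)$, $\eps=e^{-2\rho}$ and $g(u)=ie^{-iu}+\eps e^u$. Then
$$\Re\, g(t+iy)=e^y\sin t+\eps e^t\cos y.$$
Let $q$ be the Taylor polynomial of $g$ of degree $D=60k\ge8\rho$. For $|u|\le\sqrt2\rho$, both $|q-g|$ and $|q'-g'|$ are at most
$$2\sum_{a\ge D}\frac{(\sqrt2\rho)^a}{a!}\le4\Big(\frac{\sqrt2\,e\rho}{D}\Big)^D\le4\cdot2^{-8\rho}<\frac\eps2.$$
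The final strict inequality survives a small perturbation of $q$. The values $(h,h_y)$ at any point can be varied freely by varying $q$. By Sard's theorem, we may thus assume that $0$ is a regular value of $(h,h_y)$. This means that $h_th_{yy}\ne0$ at every solution of $h=h_y=0$.

On the square $[0,\rho]^2$, the functions $e^{-y}h$ and $e^{-y}h_t$ differ from $\sin t$ and $\cos t$ by at most $2e^{-\rho}<0.01$. Fix $j\in\{1,\dots,k\}$ and consider the strip $|t-\pi j|\le1$, $0\le y\le\rho$. In it, $h_t$ has constant sign and the zero set of $h$ is a smooth graph $t=t_j(y)$.

For $l=0,\dots,k+1$, the number $h(\pi j,\pi l)$ differs from $(-1)^l\eps e^{\pi j}$ by less than $\eps/2$. So the $k+2$ numbers $t_j(\pi l)-\pi j$ alternate in sign, and $t_j$ has at least $k$ critical points. Each of them gives a solution of $h=h_y=0$.
\end{proof}

The second lemma allows us to place many such models at once. Let $\cB\subset\bZ^n$ be a finite set containing $0$, let $E$ be its span, and put $\nu=\dim E$. Assume that $\ell\notin E^\perp$. Choose real linear coordinates $(u,v_1,\dots,v_{\nu-1})$ on $E$ in which the projection of $\ell$ is $(1,0,\dots,0)$, and extend them to $E\otimes\bC$. Put $m'=m_\ell(\cB)$. For $1\le j\le m'$, let $N_j$ be the number of frequencies that occur at least $j$ times on $\cB$. Then $\sum N_j=\#\cB$.

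Let $W$ be the span of the functions $e^{\la\alpha,\xi\ra}$ with $\alpha\in\cB$, and let $W^k$ be the span of the products of $k$ elements of $W$. Since $1\in W$, we have $W^k\subset W^{k+1}$. Given points $p_1,\dots,p_{m'}\in iE$, let $\cO_j$ be the ring of germs at $p_j$ of holomorphic functions on $E\otimes\bC$. With the coordinates centred at $p_j$, put
$$I_j=(u^{N_j},v_1,\dots,v_{\nu-1})\subset\cO_j,\qquad\cO=\bigoplus\cO_j,\qquad I=\bigoplus I_j.$$

\begin{lemma}\label{lem:jets}
The points $p_j$ can be chosen so that $W\to\cO/I$ is bijective and $W^5\to\cO/I^3$ is surjective. If $m'=1$, one can take $p_1=0$.
\end{lemma}

\begin{proof}
Split $W=\bigoplus W_\mu$ according to the frequency $\mu$, and put $d_\mu=\dim W_\mu$. Distinct characters of $iE$ are linearly independent. So we can choose the points in such a way that, for each $\mu$, no non-zero element of $W_\mu$ vanishes at all of $p_1,\dots,p_{d_\mu}$. For $m'=1$, any point will do.

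Let $f=\sum f_\mu\in W\cap I$. Its restriction to the line $v=0$ through $p_j$ is $\sum_\mu f_\mu(p_j)e^{\mu u}$, and this vanishes to order at least $N_j$ at $u=0$. We show by induction on $j$ that $f_\mu(p_j)=0$ for all $\mu$. If this is known for the preceding points, then $f_\mu=0$ whenever $d_\mu<j$. At most $N_j$ terms remain, and they vanish by Vandermonde's determinant. Hence $f=0$. As $\dim W=\sum N_j=\dim\cO/I$, we obtain $\cO=W\oplus I$.

Put $U=W^2\cap I$, so that $W^2=W\oplus U$, and let $J=\cO U\subset I$. The space $W+J$ contains $1$ and is stable under multiplication by $W$. So it contains the algebra generated by $W$. The elements of $W$ separate the points $p_j$, because $W\to\cO/I$ is onto. They also provide local coordinates at each $p_j$, because $\cB$ spans $E$. The algebra they generate therefore realizes all jets of any finite order at these points, and in particular it maps onto $\cO/I^2$.

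Thus $\cO=W+J+I^2$. Intersecting with $I$ gives $I=\cO U+I^2$. Since $\cO=W+I$, it follows that $I=WU+I^2$ and $I^2=WU^2+I^3$. Consequently,
$$\cO=W+WU+WU^2+I^3\subset W^5+I^3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Some residue class modulo $5\bZ^n$ contains at least $5^{-n}\#\cM$ points of $\cM$. Translate so that one of these points is the origin, and let $\cB\subset\bZ^n$ be the set of these points divided by $5$. By convexity, any sum of five elements of $\cB$ lies in $\cM$. In particular, $\cB\subset\cM$, and the elements of $W^5$ have their exponents in $\cM\cap E$. Put $k_j=\lfloor N_j/30\rfloor$. We claim that
\begin{equation}\label{eq:claim}
R(\Delta,\ell)\ge\sum_{j=1}^{m'}k_j^2.
\end{equation}
If $\ell\in E^\perp$, then all $N_j$ equal $1$ and there is nothing to prove. Otherwise, choose the points $p_j$ by Lemma \ref{lem:jets}. Let $q_j$ be the polynomial of Lemma \ref{lem:model} for $k_j$, with $q_j=0$ if $k_j=0$. Then $\deg q_j\le2N_j$.

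\smallskip
\emph{Case $\nu\ge2$.} For $\delta>0$, consider at $p_j$ the germ
$$\varphi_{j,\delta}=v_1+v_2^2+\dots+v_{\nu-1}^2+\delta^{2N_j}q_j(u/\delta).$$
It is polynomial in $\delta$. A fixed linear right inverse of $W^5\to\cO/I^3$ gives functions $f_\delta\in W^5$, polynomial in $\delta$, with $f_\delta-\varphi_{j,\delta}\in I_j^3$ for all $j$. Near $p_j$, substitute
$$u=\delta\tilde u,\qquad v_1=\delta^{2N_j}\tilde v_1,\qquad v_a=\delta^{N_j}\tilde v_a\quad(a\ge2).$$
Each generator of $I_j$ becomes $O(\delta^{N_j})$, so $f_\delta-\varphi_{j,\delta}=O(\delta^{3N_j})$ on compact sets. Hence, as $\delta\to0$,
\begin{equation}\label{eq:limit}
\delta^{-2N_j}f_\delta\longrightarrow\tilde v_1+\tilde v_2^2+\dots+\tilde v_{\nu-1}^2+q_j(\tilde u)
\end{equation}
locally uniformly, and therefore with all derivatives. The substitution amounts to a rescaling of $t$ and a real affine change of $\theta$, so it respects folds.

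Write $\tilde u=t+iy$ and $\tilde v=is$, and put $h=\Re\, q_j$. The function $\Phi$ of the limit is
$$\Big(h(t,y)-\sum_{a\ge2}s_a^2\Big)\cos\phi-\big(s_1+\Im\, q_j(t+iy)\big)\sin\phi.$$
Each point of Lemma \ref{lem:model} gives a solution of \eqref{eq:sys} with $\phi=0$, $s_1=-\Im\, q_j$ and $s_a=0$ for $a\ge2$. There $\pa_t\Phi=h_t$. The $s_1$-row of the Hessian in $(y,s,\phi)$ has the single non-zero entry $\Phi_{s_1\phi}=-1$, so the determinant is $\pm2^{\nu-2}h_{yy}$. These solutions are thus folds.

For small $\delta$, it follows that $f_\delta$ has $k_j^2$ folds on $E$, lying at distinct points near $p_j$. The elements of $W$ separate the $p_j$ and give local coordinates at each of them. So all these folds are pairwise separated, and Lemma \ref{lem:fold}(b) gives \eqref{eq:claim}.

\smallskip
\emph{Case $\nu=1$.} Here $m'=1$, and we take $p_1=0$. Choose $\beta\in\cM\setminus E$, and put $\mu=\la\beta,\ell\ra$. On $E+\bR\beta$, use the coordinates $u$ and $v_1=\la\beta,\xi\ra-\mu u$. As before, there are $g_\delta\in W^5$, polynomial in $\delta$, with
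$$g_\delta\equiv e^{\mu u}\big(1-\delta^{2N_1}q_1(u/\delta)\big)\pmod{u^{3N_1}}.$$
Put $f_\delta=e^{\mu u+v_1}-g_\delta(u)$; its exponents lie in $\cM$. The same substitution gives $\delta^{-2N_1}f_\delta\to\tilde v_1+q_1(\tilde u)$, which is \eqref{eq:limit} in dimension two. We obtain $k_1^2$ pairwise separated folds on $E+\bR\beta$, and \eqref{eq:claim} follows again.

\smallskip
Now $\lfloor x\rfloor^2\ge x^2-2x$ for $x\ge0$, and $\sum N_j^2\ge(\#\cB)^2/m'$ with $m'\le m_\ell(\cM)$. Hence
$$R(\Delta,\ell)\ge\frac{(\#\cM)^2}{900\cdot25^n\,m_\ell(\cM)}-\frac{\#\cM}{15}.$$
On the other hand, Remark \ref{rem:vol}(a) and Proposition \ref{prop:sparse} give $\#\cM\le2^n(n+1)!\,R(\Delta,\ell)$. The two inequalities together prove the bound. Both were obtained through Lemma \ref{lem:fold}(b), which provides a smooth hypersurface with full support.
\end{proof}

We turn to curves. Call $P$, with exponents in the polygon $\Delta$, \emph{general} if it has the following two properties.
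\begin{itemize}
\item The closure $C$ of $\cH$ in the toric surface of $\Delta$ is a smooth connected curve, and it meets the toric boundary transversally in $b$ points, called punctures.
\item The logarithmic Gauss map $[z_1\pa_1P:z_2\pa_2P]$ of $C$ is unramified at the punctures.
\end{itemize}
It is standard that the first property holds for generic $P$. For the second, choose monomial coordinates adapted to an edge, so that $P=p_0(z_2)+z_1p_1(z_2)+\cdots$. The Gauss map is unramified at a root of $p_0$ whenever $p_1$ does not vanish there. This holds generically, because $\Delta$ has a lattice point at lattice distance one from each edge.

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Let $L$ be a transversal line meeting the contour in $N$ points. Let $u,v$ be independent real linear combinations of $\log z_1$ and $\log z_2$ such that $L=\{\Re\, v=c\}$. The function $\gamma=du/dv$ is the logarithmic Gauss map in a suitable real coordinate. A smooth point of $\cH$ is critical exactly when $\gamma\in\bR P^1$ there.

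\smallskip
\emph{Step 1. Reduction to generic $P$ and $L$.}
A small translation of $L$ preserves the $N$ points. So we may assume that $L$ avoids the images of the singular points of $\cH$, and those of the critical points of $\gamma$ on the components where $\gamma$ is not constant. We may also assume that $c$ is a regular value of $\Re\, v$ on the rest of the critical locus in these components. A critical point over $L$ on such a component is then a non-degenerate solution of $\Re\, v=c$, $\gamma\in\bR P^1$. It persists when $P$ and $L$ are perturbed.

A component on which $\gamma$ is constant is a coset of a subtorus. Its amoeba is a line, which we may assume to be different from $L$. Over a common point of the two lines lies a circle on which $d\Re\, v\neq0$. After a perturbation, this circle becomes a nearby closed curve in $\cH\cap\{\Re\, v=c\}$. A maximum of $\Re\, u$ on that curve is a critical point of $\Log$.

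Thus all nearby pairs $(P,L)$ have at least $N$ intersection points. We may assume that $P$ is general and $L$ is generic.

\smallskip
\emph{Step 2. The fibre product.}
Let $g$ be the genus of $C$. Pick's formula gives $2g-2+b=V$. The forms $du$ and $dv$ have at most simple poles at the punctures, and they have no common zero as logarithmic forms. So $\gamma$ has degree $V$, and its total ramification is $2g-2+2V=3V-b$. It takes the same real value at the $l_i$ punctures of the $i$-th edge. As $L$ is generic, $\infty$ is a regular value of $\gamma$ and is not taken at a puncture.

Let $C'$ be $C$ with the opposite complex structure. Let $Y$ be the normalization of
$$\{(p,q)\in C\times C':\gamma(p)=\overline{\gamma(q)}\}.$$
This is a compact Riemann surface, possibly disconnected. It has degree $V$ over $C$ and over $C'$, and the map $\Gamma=\gamma(p):Y\to\bC P^1$ has degree $V^2$. A pair $(p,q)$ with ramification indices $e,e'$ contributes
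$$ee'-\gcd(e,e')\le e(e'-1)+e'(e-1)$$
to the ramification of $\Gamma$. By the Riemann--Hurwitz formula, $\deg K_Y\le2V(3V-b)-2V^2$.

Let $D\subset Y$ be the set of points at which $p$ or $q$ is a puncture. Each of these two conditions holds at no more than $bV$ points, and both hold at no fewer than $\sum l_i^2$ points. Hence
$$\deg(K_Y+D)\le4V^2-\sum l_i^2.$$

The form $\omega=dv(p)+\overline{dv}(q)$ is a section of $K_Y+D$. On the components where it vanishes identically, replace it by $dv(p)$. This gives a section $\omega'$ with finitely many zeros. It vanishes at the $V^2$ points of $\Gamma^{-1}(\infty)$. Therefore
\begin{equation}\label{eq:zeros}
\omega'\text{ has at most }3V^2-\sum l_i^2\text{ zeros outside }\Gamma^{-1}(\infty).
\end{equation}

\emph{Step 3. Rolle's theorem.}
Exchanging $p$ and $q$ induces an antiholomorphic involution of $Y$. Its fixed locus $Y_\bR$ is a disjoint union of circles. This locus projects into $\gamma^{-1}(\bR P^1)$, and the projection is bijective over the points where $\gamma$ is unramified. So $Y_\bR$ contains exactly $V$ points of $\Gamma^{-1}(\infty)$ and exactly $b$ points of $D$. Since $L$ is generic, each point of $L\cap\CA_\cH$ comes from a point of $Y_\bR\setminus D$ with $\Re\, v=c$.

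The set $Y_\bR\setminus D$ consists of circles and $b$ open arcs, and $\omega=2\,d\Re\, v$ along it. On the components of $Y$ where $\omega\equiv0$, the function $\Re\, v$ takes only finitely many values on $Y_\bR\setminus D$, and these differ from $c$. On the others, apply Rolle's theorem. The number of solutions of $\Re\, v=c$ exceeds the number of zeros of $\omega$ on $Y_\bR\setminus D$ by at most $b$. By \eqref{eq:zeros},
$$N\le\Big(3V^2-\sum l_i^2\Big)+V+b.$$
For degree $d$, take $\Delta=\Delta_d$, so that $V=d^2$ and $l_1=l_2=l_3=d$.
\end{proof}

When $\cri_\cH$ is smooth, let us call an isolated zero of the differential of $\Log|_{\cri_\cH}$ a \emph{cusp}.

\begin{corollary}\label{cor:cusps}
If $P$ is general and $\cri_\cH$ is smooth, then there are at most $3V^2-\sum l_i^2$ cusps. For every polygon $\Delta$, some such curve has at least $c_0V^2-V-b$ cusps, where $c_0>0$ is an absolute constant.
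\end{corollary}

\begin{proof}
Here $\gamma$ is unramified along $\cri_\cH$, so $Y_\bR\setminus D$ is identified with $\cri_\cH$. Choose $v$ generic, so that $\gamma\ne\infty$ at the cusps. Along $\cri_\cH$, we have $d\Re\, u=\gamma\,d\Re\, v$. The cusps are therefore the isolated zeros of $\omega$ on $Y_\bR\setminus D$ that lie outside $\Gamma^{-1}(\infty)$. The upper bound follows from \eqref{eq:zeros}.

Step 3 shows that the number of cusps is at least $N-V-b$. By Theorem \ref{thm:main}, some smooth curve has $N\ge c_0V^2$, and this persists under perturbation by Step 1. Curves with smooth critical locus form an open dense set by \cite[Theorem 1]{La}.
\end{proof}

\section{Final remarks}\label{sec:final}

The results above leave the following problems open.

\smallskip\noindent
{\bf 1.} Theorem \ref{thm:main} does not give the optimal constants. In the plane, $R(\Delta_d)/d^4$ stays above a small positive number, and its upper limit is at most $3$. Does it converge, and if so, to what?

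\smallskip\noindent
{\bf 2.} Proposition \ref{prop:upper} retains the factor $2^{n^2/2}$ of Khovanskii's method. We have not determined how the best constant depends on $n$.

\smallskip\noindent
{\bf 3.} Propositions \ref{prop:upper} and \ref{prop:lower} match whenever the number of lattice points of $\Delta$ is comparable to its volume. For $n\ge3$, this can fail when there is no interior lattice point. A test case is the family $p(z_1)+z_3q(z_2)$ with $\deg p=\deg q=d$. Its Newton polytope has volume $d^2$ and $2d+2$ lattice points. The propositions above place the largest $\bR$-degree between the orders $d^2$ and $d^4$, while the formula of Theorem \ref{thm:main} would predict $d^3$.

\smallskip\noindent
{\bf 4.} What is the growth in $s$ of the best constant $C_{n,s}$ in Proposition \ref{prop:sparse}? Theorem \ref{thm:main} shows that it is at least linear.

\end{document}
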